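\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bh}{{\boldsymbol h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Deterministic Identity Testing for Arithmetic Branching Programs with an Excluded Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a permutation of $[p]$. An arithmetic branching program (ABP) {\em avoids\/}~$\pi$ if it never reads $p$ distinct variables $y_1,\dots,y_p$ in successive layers and later reads them again in the order $y_{\pi(1)},\dots,y_{\pi(p)}$. For every fixed~$\pi$, we give a polynomial time whitebox identity test for ABPs that avoid~$\pi$, and for sums of constantly many such ABPs. The programs need not be oblivious or multilinear, and they may read a variable any number of times. When it is known which variables each layer reads, we also give a hitting-set of quasi-polynomial size. Both results hold over every field.

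The case $p=1$ of the whitebox test contains the theorem of Gurjar, Korwar, Saxena and Thierauf on sums of read-once oblivious ABPs (ROABPs). For larger~$p$, a single ABP of width one can be exponentially stronger than such a sum.

The proof combines linear dependencies over a function field in constantly many parameters with the Marcus--Tardos theorem on excluded permutation matrices.
\end{abstract}

\section{Introduction}

Polynomial Identity Testing (PIT) asks whether a given arithmetic circuit or arithmetic branching program (ABP) computes the zero polynomial. A {\em whitebox\/} test may inspect the program, while a {\em blackbox\/} test may only evaluate it. Evaluation at a random point solves the problem~\cite{Sch80}, and the goal is to remove the randomness. The superpolynomial lower bound for the permanent announced in 2026 gives, by way of~\cite{KI04}, a sub-exponential test for all circuits of polynomial degree; see for example~\cite{Goe26}. That route does not reach quasi-polynomial time. Polynomial time tests are known only for restricted models.

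Among branching programs, the best understood model is the read-once oblivious ABP (ROABP). It has a polynomial time whitebox test~\cite{RS05} and quasi-polynomial hitting-sets~\cite{FS13, AGKS15}. Gurjar, Korwar, Saxena and Thierauf~\cite{GKST15} extended both results to the sum of constantly many ROABPs in different variable orders. Such a sum reads every variable several times, but different reads of a variable are never multiplied with each other.

Once they are multiplied, much less is known. Anderson, Forbes, Saptharishi, Shpilka and Volk~\cite{AFSSV16} studied oblivious ABPs that read each variable $k$ times, and gave a test in time $2^{\tilde O(n^{1-1/2^{k-1}})}$. They obtain efficient tests for special read sequences, such as $k$ passes in the same order, for which the program collapses to a single ROABP. Recent work gives polynomial size hitting-sets for polynomials with few partial derivatives and for noncommutative ABPs~\cite{BLMSSS26, OAI26}, and tests for sums of powers of ROABPs~\cite{KST26}. These results do not cover products of ROABPs in different orders.

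The simplest unresolved programs are those with two passes, which read
\[
x_1, x_2, \dots, x_p,\ x_{\pi(1)}, x_{\pi(2)}, \dots, x_{\pi(p)}
\]
for some permutation~$\pi$. In this paper we show that forbidding {\em any one\/} of these sequences as a subsequence already makes PIT tractable. An ABP that does not contain this subsequence, under any renaming of the variables, is said to {\em avoid\/}~$\pi$. In Section~\ref{sec:whitebox} we prove our main result (Theorem~\ref{thm:whitebox}):
\begin{quote}
{\em For every permutation~$\pi$, PIT for the sum of constantly many ABPs that avoid~$\pi$ is in polynomial time.}
\end{quote}
For $c$ programs with $n$ variables, length~$L$, width~$w$ and labels of degree~$d$, the time bound is $(nLd)^{O(rc)}\, w^{O(r(6p)^c)}$, where $r = 2^{2^{O(p)}}$ depends only on the length~$p$ of~$\pi$. The summands may read the variables in unrelated ways. An ROABP avoids the permutation of length one, so the polynomial time test of~\cite{GKST15} is a special case. The generalization is strict: in Section~\ref{sec:separation} we give an ABP of width one that avoids a fixed pattern, but whose polynomial requires width $2^{n^{\Omega(1/c)}}$ as a sum of $c$ ROABPs.

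The theorem can be read as a dichotomy. Take any family of read structures that is closed under deletions. Either it contains {\em all\/} two-pass sequences, or PIT for it is in polynomial time (Corollary~\ref{cor:dichotomy}).

In Section~\ref{sec:blackbox} we turn to the blackbox setting. We assume that the {\em layout\/} of each program is known, i.e.\ which variables occur in which layer. We prove (Theorem~\ref{thm:blackbox}):
\begin{quote}
{\em For every permutation~$\pi$, the sum of constantly many ABPs with known layouts that avoid~$\pi$ has a hitting-set of size $(nLdw)^{O(\log nL)}$.}
\end{quote}
We do not solve the unrestricted two-pass problem, and we do not obtain polynomial size hitting-sets. See Section~\ref{sec:discussion}.

Our test partitions the variables into classes and restricts each class to a curve of low degree. It then unites two classes at a time. To keep the degree low, it needs a small set of points that spans all the ways in which the two classes can affect the program. Over the ground field there need not be such a set, because the two classes are interleaved with other variables. Over the field of rational functions in those other variables there is one, but finding it is a symbolic rank problem, which in general is as hard as PIT for all ABPs. The point is to order the unions so that the interleaved variables always lie in constantly many classes. These are already restricted to curves, so the rank problem has constantly many parameters. In Section~\ref{sec:merge} we show that an excluded pattern guarantees such an order.

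Several ingredients come from earlier work. Passing a curve through spanning points is the method of Forbes and Shpilka~\cite{FS13}. Checking the dependencies of one summand on the other summands is the idea of~\cite{GKST15}. Our merge sequences are modelled on the decompositions of Guillemot and Marx~\cite{GM14}, which led to the notion of twin-width~\cite{BKTW22}. They rest on the theorem of Marcus and Tardos~\cite{MT04} and its extension to hypergraphs~\cite{KM07, BBM06}.

\section{Preliminaries}

\subsection{Notation}

Let $\x = (x_1,\dots,x_n)$ be variables over a field~$\F$. A {\em restriction\/} of a polynomial is obtained by setting some variables to constants. The degree of a polynomial is its total degree. We use throughout that a nonzero polynomial of degree less than~$|S|$ does not vanish on the whole grid~$S^q$.

We assume that~$\F$ contains an element of sufficiently large, polynomially bounded, multiplicative order. Over a small finite field we pass to an extension of logarithmic degree, which does not affect whether a polynomial is zero. Running times count field operations. Bit complexity is discussed after Theorem~\ref{thm:whitebox}.

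\subsection{Arithmetic branching programs}

An {\em ABP\/} of length~$L$, width~$w$ and label degree~$d$ computes a product $A(\x) = D_1 D_2 \cdots D_L$. The {\em layers\/}~$D_\ell$ are matrices with at most~$w$ rows and columns, $D_1$ has one row, and $D_L$ has one column. Each layer has the form
\begin{equation}\label{eq:layer}
D_\ell = D_{\ell,0} + \sum_{x \in X_\ell} D_{\ell,x}(x),
\end{equation}
where $D_{\ell,0}$ is constant and the entries of $D_{\ell,x}$ are polynomials in~$x$ of degree at most~$d$. We say that layer~$\ell$ {\em reads\/} the variables in~$X_\ell$, and we call $(X_1,\dots,X_L)$ the {\em layout\/}. The usual ABPs with affine edge labels are the case $d=1$. An ABP is {\em oblivious\/} if each layer reads one variable. It is an {\em ROABP\/} if in addition no variable is read twice.

The degree of~$A$ is at most~$Ld$. We assume $w \ge 2$ and $d \ge 1$. We allow $D_{\ell,x} = 0$. Hence we may also assume that every variable is read, by appending the constant layer~$1$ and letting it read all the missing variables.

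\begin{lemma}\label{lem:restrict}
A linear combination of $N$ restrictions of an ABP of width~$w$ is computed by an ABP of width~$Nw$ with the same layout and label degree.
\end{lemma}

\begin{proof}
Setting~$x$ to a constant moves $D_{\ell,x}$ into $D_{\ell,0}$. Run the $N$ restricted programs in parallel, and put the coefficients into the first layer.
\end{proof}

\subsection{Patterns and merge sequences}

\begin{definition}
Let $\pi$ be a permutation of~$[p]$. A layout {\em contains\/}~$\pi$ if there are distinct variables $y_1,\dots,y_p$ and layers $\ell_1 < \dots < \ell_{2p}$ such that $y_i \in X_{\ell_i}$ and $y_{\pi(i)} \in X_{\ell_{p+i}}$ for all $i \in [p]$. Otherwise the layout, and any ABP with this layout, {\em avoids\/}~$\pi$.
\end{definition}

The extra layer appended above creates no pattern, because its variables are read only once. The algorithms use pattern avoidance only through the following structure. An {\em interval\/} is a nonempty set of consecutive layers.

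\begin{definition}\label{def:merge}
A {\em $(k,r)$-merge sequence\/} for a layout starts with the partition of~$\x$ into singleton classes and reaches a single class in $n-1$ {\em steps\/}. Each step unites two current classes $Y$ and~$Z$, and satisfies the following.
\begin{itemize}
\item It comes with a {\em window\/}. This is a set of at most~$k$ disjoint intervals that together contain every layer reading a variable of $Y \cup Z$.
\item It has at most~$r$ {\em neighbors\/}. These are the current classes, other than $Y$ and~$Z$, with a variable that is read in a window interval of length at least two.
\end{itemize}
A {\em batch\/} is a run of consecutive steps such that, for each step of the run, $Y$, $Z$ and all neighbors are already classes when the run begins.
\end{definition}

\begin{theorem}\label{thm:merge}
Let $\pi$ be a fixed permutation of~$[p]$. Every layout that avoids~$\pi$ has a $(2p-1,r)$-merge sequence with $r = 2^{2^{O(p)}}$, which is divided into $O_p(\log nL)$ batches. The sequence can be computed in polynomial time.
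\end{theorem}

The proof is postponed to Section~\ref{sec:merge}. Batches are needed only for the blackbox test.

\section{Whitebox Identity Testing}
\label{sec:whitebox}

In Section~\ref{sec:two} we reduce the test for $A+B$, where~$A$ has a merge sequence, to tests for linear combinations of restrictions of~$B$. In Section~\ref{sec:sum} we apply this reduction recursively.

\subsection{Adding one ABP to a polynomial}
\label{sec:two}

Let $A$ be an ABP of length at most~$L$, width~$w$ and label degree~$d$, given with a $(k,r)$-merge sequence. Let $B$ be any polynomial of degree at most~$Ld$, and let $F = A+B$. Put
\[
\rho = (w^2+1)^k, \qquad \delta = Ld\rho,
\]
and fix a set $S \subseteq \F$ of size $(\rho+1)\delta+1$.

For each current class~$Y$ we maintain a {\em curve\/}~$\gamma_Y$. It assigns to each variable of~$Y$ a polynomial of degree at most~$\rho$ in a parameter~$t_Y$. Different classes have different parameters. Let $F_\gamma$ be the result of substituting all the curves into~$F$. Its degree is at most~$\delta$. Initially each variable is its own parameter, so $F_\gamma = F$.

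Consider the step that unites $Y$ and~$Z$. Write $y = t_Y$ and $z = t_Z$, and let $\uu = (u_1,\dots,u_q)$, with $q \le r$, be the parameters of the neighbors. Let $\x'$ be the variables that lie neither in $Y \cup Z$ nor in a neighbor. For a polynomial~$P(\x)$, let $\widehat P(y,z,\uu,\x')$ be obtained by substituting the curves of $Y$, $Z$ and the neighbors. The variables~$\x'$ stay free.

\begin{lemma}\label{lem:window}
We can write
\begin{equation}\label{eq:window}
\widehat A(y,z,\uu,\x') = \langle\, v(y,z,\uu),\ T(\uu,\x') \,\rangle ,
\end{equation}
where $v$ and~$T$ are vectors of at most~$\rho$ polynomials, and the entries of~$v$ have degree at most~$\delta$. The vector~$v$ is determined by the program, the window, and the curves of $Y$, $Z$ and the neighbors.
\end{lemma}

\begin{proof}
We define a vector~$v_I$ for each interval~$I$ of the window. If $I$ has length at least two, $v_I$ lists the entries of $\prod_{\ell \in I} D_\ell$. If $I = \{\ell\}$, use~(\ref{eq:layer}) to write $D_\ell = D'+D''$, where $D'$ collects the terms in the variables of $Y \cup Z$. Then $v_I$ lists the entries of~$D'$, followed by the constant~$1$.

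In both cases $v_I$ has at most $w^2+1$ entries, and it involves only variables from $Y$, $Z$ and the neighbors. Moreover, the product of the layers in~$I$ is a linear function of~$v_I$ whose coefficients do not involve $Y \cup Z$. The layers outside the window do not involve $Y \cup Z$ either. Hence $A$ is a linear function of $\bigotimes_I v_I$ with coefficients free of $Y \cup Z$. Substitute the curves, and let $v$ be the image of this tensor product.
\end{proof}

Call a list $\ba_1,\dots,\ba_\rho \in \F^2$ {\em spanning\/} if for every $\ba \in \F^2$,
\[
v(\ba,\uu) \in \operatorname{span}_{\F(\uu)} \{ v(\ba_1,\uu),\dots,v(\ba_\rho,\uu) \}.
\]
Repetitions are allowed. Suppose that we have such a list. Number it so that $v(\ba_1,\uu),\dots,v(\ba_m,\uu)$ form a basis of this span. Let $\Delta(\uu)$ be a nonzero $m \times m$ minor of these columns, with $\Delta = 1$ if $m=0$. By Cramer's rule,
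\begin{equation}\label{eq:cramer}
\Delta(\uu)\, v(\ba,\uu) = \sum_{i=1}^m \Delta_{\ba,i}(\uu)\, v(\ba_i,\uu),
\end{equation}
where $\Delta_{\ba,i}$ is the same minor with column~$i$ replaced by $v(\ba,\uu)$. All these minors have degree at most~$\rho\delta$. For a polynomial~$P$, define
\[
E_\ba(P) = \Delta(\uu)\, \widehat P(\ba,\uu,\x') - \sum_{i=1}^m \Delta_{\ba,i}(\uu)\, \widehat P(\ba_i,\uu,\x').
\]
Equations~(\ref{eq:window}) and~(\ref{eq:cramer}) give $E_\ba(A) = 0$. The {\em test polynomials\/} of the step are
\begin{equation}\label{eq:test}
Q_{\ba,\bb}(\x') = E_\ba(F)\big|_{\uu=\bb} = E_\ba(B)\big|_{\uu=\bb}, \qquad \ba \in S^2,\ \bb \in S^q .
\end{equation}
Each of them is a linear combination of at most $\rho+1$ restrictions of~$B$. It is also the same combination of restrictions of~$F$. In particular, a nonzero test polynomial proves that $F \ne 0$.

Finally, fix distinct $s_1,\dots,s_\rho \in S$. Define the curve of $Y \cup Z$ by interpolation: it has degree less than~$\rho$, and at~$s_i$ it takes the value $(\gamma_Y(y),\gamma_Z(z))$ with $(y,z) = \ba_i$. Let $\gamma'$ be the new system of curves.

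\begin{lemma}[One step]\label{lem:step}
Suppose that the list is spanning and that all test polynomials of the step are zero. If $F_\gamma \ne 0$, then $F_{\gamma'} \ne 0$.
\end{lemma}

\begin{proof}
Fix $\ba \in S^2$. The degree of $E_\ba(F)$ in~$\uu$ is at most $(\rho+1)\delta < |S|$, and it vanishes at every $\uu \in S^q$. Hence $E_\ba(F) = 0$. Substitute the remaining curves for~$\x'$ in this identity. We get
\begin{equation}\label{eq:Fgamma}
\Delta(\uu)\, F_\gamma\big|_{(y,z)=\ba} = \sum_{i=1}^m \Delta_{\ba,i}(\uu)\, F_\gamma\big|_{(y,z)=\ba_i}.
\end{equation}
Now assume $F_{\gamma'} = 0$. Setting the new parameter to~$s_i$ shows that $F_\gamma|_{(y,z)=\ba_i} = 0$ for all~$i$. Since $\Delta \ne 0$, equation~(\ref{eq:Fgamma}) gives $F_\gamma|_{(y,z)=\ba} = 0$ for every $\ba \in S^2$. The degree of~$F_\gamma$ is less than~$|S|$, so $F_\gamma = 0$.
\end{proof}

\paragraph*{Finding a spanning list.}
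Let $V(\uu)$ be the matrix with the columns $v(\ba,\uu)$ for $\ba \in S^2$. By interpolation in $y$ and~$z$, these columns span $v(\ba,\uu)$ for every $\ba \in \F^2$. The minors of~$V$ have degree at most $\rho\delta < |S|$. Hence the rank~$m$ of~$V$ over $\F(\uu)$ equals the largest rank of $V(\bb)$ over all $\bb \in S^q$. We try all these~$\bb$, and choose a nonsingular $m \times m$ submatrix at a point of largest rank. Its columns, padded to length~$\rho$, give a spanning list, and its determinant as a polynomial in~$\uu$ serves as~$\Delta$. The coefficients of the test polynomials are values of determinants at points~$\bb$, so they can be computed numerically.

\paragraph*{The algorithm.}
Go through the merge sequence. At each step, find a spanning list and check its test polynomials. If one of them is nonzero, report $F \ne 0$. Otherwise form the new curve and continue. After the last step, $F_\gamma$ is univariate of degree at most~$\delta$. By Lemma~\ref{lem:step}, it is zero if and only if $F$ is zero, and we decide this by evaluating it on~$S$. We have shown the following.

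\begin{theorem}\label{thm:oracle}
One can decide whether $A+B = 0$ with $(n|S|)^{O(r+1)}$ field operations, $|S|$ evaluations of~$B$, and at most $n|S|^{r+2}$ identity tests for linear combinations of at most $\rho+1$ restrictions of~$B$.
\end{theorem}

Taking $B=0$ gives a polynomial time test for one ABP that avoids~$\pi$.

\subsection{Sum of constantly many ABPs}
\label{sec:sum}

\begin{theorem}\label{thm:whitebox}
Let $\pi$ be a fixed permutation of~$[p]$. Let $A_1,\dots,A_c$ be $n$-variate ABPs of length at most~$L$, width~$w$ and label degree~$d$, each of which avoids~$\pi$. There is a deterministic test for $A_1+\dots+A_c = 0$ that works in time $(nLd)^{O(rc)}\, w^{O(r(6p)^c)}$, where $r = 2^{2^{O(p)}}$.
\end{theorem}

\begin{proof}
Compute a $(k,r)$-merge sequence for each layout by Theorem~\ref{thm:merge}, where $k = 2p-1$. Apply Theorem~\ref{thm:oracle} with $A = A_1$ and $B = A_2+\dots+A_c$. By Lemma~\ref{lem:restrict}, each test polynomial is a sum of $c-1$ ABPs with the layouts of $A_2,\dots,A_c$. Their width is at most
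\[
w' = (\rho+1)w \le w^{3k+2} \le w^{6p}.
\]
We test these sums recursively. The recursion ends at $c=1$, where all test polynomials are zero.

We have $|S| \le Ld\,w'^2$. Therefore the running time satisfies
\[
\tau(c,w) \le (nLd\,w^{6p})^{O(r)} \cdot \big(\tau(c-1,w^{6p}) + c\big), \qquad \tau(0,w) = 0 .
\]
This gives the stated bound.
\end{proof}

Over~$\mathbb Q$, take $S = \{0,1,\dots,|S|-1\}$. Each coordinate of a new curve arises from the same coordinate of an old curve by evaluation and interpolation on~$S$. This is a linear map with entries of polynomial bit length. So bit lengths grow additively from step to step, and for fixed $\pi$ and~$c$ the bit complexity is polynomial.

Call a family of layouts {\em hereditary\/} if it is closed under deleting layers, deleting variables from layers, and renaming variables.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
A hereditary family of layouts either contains the two-pass layout $x_1,\dots,x_p,x_{\pi(1)},\dots,x_{\pi(p)}$ for every~$p$ and every~$\pi$, or it admits a polynomial time whitebox PIT for sums of constantly many ABPs with layouts from the family.
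\end{corollary}

\begin{proof}
If the two-pass layout of~$\pi$ is missing, then every member of the family avoids~$\pi$.
\end{proof}

The theorem also applies to products of ROABPs. We say that a pair of variable orders avoids a permutation~$\sigma$ if the layout that reads the first order and then the second avoids~$\sigma$.

\begin{corollary}\label{cor:passes}
Fix $k$ and a permutation~$\sigma$. Let $\prec_1,\dots,\prec_k$ be variable orders such that $(\prec_a,\prec_b)$ avoids~$\sigma$ for all $a<b$. Then PIT is in polynomial time for oblivious ABPs that make $k$ passes in these orders. This includes all sums $\sum_{j=1}^{N} f_{j,1} f_{j,2} \cdots f_{j,k}$, where $f_{j,a}$ is an ROABP in order~$\prec_a$ and $N$ is unbounded.
\end{corollary}

\begin{proof}
Let $\pi_1 = \sigma$, and obtain $\pi_{j+1}$ from~$\sigma$ by replacing each element with a block that is a copy of~$\pi_j$. Every coloring of~$\pi_j$ with $j$ colors has a monochromatic copy of~$\sigma$. Indeed, if some block misses the last color, we use induction inside that block. Otherwise we take one element of that color from each block.

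Suppose that the program contains~$\pi_{k^2}$. Color each~$y_i$ by the pair of passes $a<b$ in which its two chosen reads lie. A monochromatic copy of~$\sigma$ contradicts the assumption. So the program avoids~$\pi_{k^2}$, and Theorem~\ref{thm:whitebox} applies.
\end{proof}

For example, the orders may be obtained from one another by a constant number of reversals, cyclic shifts and riffle shuffles.

\section{Blackbox Identity Testing}
\label{sec:blackbox}

A {\em hitting-set\/} for a class of polynomials is a set of points such that every nonzero polynomial of the class is nonzero on one of them. The points evaluated in Section~\ref{sec:whitebox} depend on the matrices of the program only through the spanning lists. We now choose these lists without looking at the matrices.

We keep the notation of Section~\ref{sec:two}. Let $N = (\delta+1)^2$, and let $g \in \F$ have multiplicative order at least~$N$. For a {\em seed\/} $\alpha \in \F$, define
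\[
\ba_i(\alpha) = \big(g^{i-1}\alpha,\ (g^{i-1}\alpha)^{\delta+1}\big), \qquad i \in [\rho].
\]
The next lemma is the rank condenser of~\cite{GR08, FS13}, applied over~$\F(\uu)$.

\begin{lemma}\label{lem:seed}
For a given step and given current curves, the list $\ba_1(\alpha),\dots,\ba_\rho(\alpha)$ is spanning for all but at most $\rho N$ seeds~$\alpha$.
\end{lemma}

\begin{proof}
Let $K = \F(\uu)$. Let $f_1,\dots,f_m \in K[y,z]$ be a maximal $K$-linearly independent set of entries of~$v$. All vectors $v(\ba,\uu)$ lie in one $K$-space of dimension~$m$. So the list is spanning as soon as $\det\big(f_j(\ba_i(\alpha))\big)_{i,j \le m} \ne 0$.

The polynomials $h_j(\xi) = f_j(\xi,\xi^{\delta+1})$ are linearly independent over~$K$ and have degree less than~$N$. After a change of basis they are monic and have distinct degrees~$e_j$. Then the leading coefficient of $\det\big(h_j(g^{i-1}\xi)\big)_{i,j \le m}$ is the Vandermonde determinant of the distinct elements~$g^{e_j}$. Hence this determinant is a nonzero polynomial in~$\xi$ of degree at most~$\rho N$.
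\end{proof}

Fix a set $\Sigma \subseteq \F$ of size $n\rho N+1$. We use one seed from~$\Sigma$ for all the steps of a batch. A tuple of seeds, one for each batch, determines all lists and all curves, independently of the matrices of~$A$.

\begin{lemma}\label{lem:batch}
For every program~$A$ with the given layout, width and label degree, some tuple of seeds makes all the lists spanning.
\end{lemma}

\begin{proof}
Choose the seeds in order. By the definition of a batch and Lemma~\ref{lem:window}, the vectors~$v$ of all steps in a batch are determined by the earlier seeds. There are fewer than~$n$ steps in the batch. By Lemma~\ref{lem:seed}, they exclude at most $n\rho N$ values of the next seed.
\end{proof}

\begin{theorem}\label{thm:blackbox}
Fix $\pi$ and~$c$. Given $w$, $d$ and $c$ layouts of length at most~$L$ on $n$ variables that avoid~$\pi$, one can construct in time $(nLdw)^{O(\log nL)}$ a hitting-set for all sums $A_1+\dots+A_c$, where $A_j$ is an ABP of width~$w$ and label degree~$d$ with the $j$-th layout.
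\end{theorem}

\begin{proof}
We use induction on~$c$. Let $H'$ be the hitting-set for the last $c-1$ layouts and width $(\rho+1)w$. For $c=1$, let $H' = \emptyset$. Take the merge sequence of the first layout. For every tuple of seeds, put the following points into~$H$.
\begin{enumerate}
\item The values of the final curve on~$S$.
\item For every step, every $\ba \in S^2 \cup \{\ba_1,\dots,\ba_\rho\}$, every $\bb \in S^q$ and every $\bh \in H'$, the following point. On $Y \cup Z$ it takes the values of the curves at~$\ba$. On the neighbors it takes the values of the curves at~$\bb$. On~$\x'$ it agrees with~$\bh$.
\end{enumerate}

Let $F = A_1+\dots+A_c \ne 0$, and take the seeds given by Lemma~\ref{lem:batch} for $A = A_1$. Suppose first that all test polynomials of all steps are zero. By Lemma~\ref{lem:step}, $F$ is nonzero on the final curve, and hence on a point of the first kind.

Otherwise some test polynomial~$Q$ is nonzero, and so $c>1$. By Lemma~\ref{lem:restrict}, there is an $\bh \in H'$ with $Q(\bh) \ne 0$. By~(\ref{eq:test}), $Q(\bh)$ is a linear combination of values of~$F$ at points of the second kind. One of these values is nonzero.

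With $\beta = O_p(\log nL)$ batches, we have
\[
|H| \le |\Sigma|^{\beta} \Big( |S| + n\,(|S|^2+\rho)\,|S|^r\,|H'| \Big).
\]
For fixed $\pi$ and~$c$, the sizes of $S$ and~$\Sigma$ are polynomial at every level of the induction. The bound follows.
\end{proof}

\section{Merge Sequences from an Excluded Pattern}
\label{sec:merge}

In this section we prove Theorem~\ref{thm:merge}. Fix a layout that avoids~$\pi$. We use the following result.

\begin{theorem}[Marcus and Tardos~\cite{MT04}; the bound on~$\mu$ is by Fox~\cite{Fox13}]\label{thm:MT}
For every $p \times p$ permutation matrix~$P$ there is an integer $\mu = 2^{O(p)}$ with the following property. Every $m \times m$ zero-one matrix with more than $\mu m$ ones has a $p \times p$ submatrix with a one in every position where $P$ has a one.
\end{theorem}

Say that a graph on an ordered vertex set {\em contains\/}~$\pi$ if it has edges $\{a_i,b_i\}$, for $i \in [p]$, such that
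\[
a_1 < \dots < a_p < b_{\pi(1)} < \dots < b_{\pi(p)} .
\]
Take the permutation matrix with ones at the positions $(\pi(j),j)$. Add a last row and a first column, with a one where they meet. Let $\mu$ be the constant of Theorem~\ref{thm:MT} for the resulting matrix.

Then every graph with $m$ ordered vertices and more than $\mu m$ edges contains~$\pi$. To see this, apply the theorem to the strictly upper triangular part of the adjacency matrix. The added one lies above the diagonal, and this forces all the other chosen rows to precede all the other chosen columns.

Now consider a partition of the layers into $m$ intervals. The {\em type\/} of a variable is the set of intervals in which it is read. The {\em load\/} of an interval is the number of distinct types that contain it. The next lemma is a form of the hypergraph bound of~\cite{KM07, BBM06}. We include a proof.

\begin{lemma}[Average load]\label{lem:load}
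There is an integer $C = 2^{O(\mu)}$ such that for every partition into $m$ intervals, the loads sum to at most~$Cm$.
\end{lemma}

\begin{proof}
The sum of the loads equals $\sum_T |T|$, where $T$ runs over the distinct types. We build a graph~$G$ on the intervals. Each edge is labelled by a type that contains both its endpoints. We maintain the rule that of two edges with the same label, one lies entirely before the other.

Such a graph cannot contain~$\pi$. In a copy of~$\pi$, no edge lies entirely before another, so the $p$ labels would be distinct. One variable of each of these types would then give a copy of~$\pi$ in the layout. Hence $G$ has at most $\mu m$ edges. The same argument applies to its subgraphs, so every subgraph has a vertex of degree at most~$2\mu$. It follows that every clique of~$G$ has at most $2\mu+1$ vertices, and that there are at most $4^\mu m$ nonempty cliques.

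Start with no edges. From each type~$T$ with $|T| \ge 2\mu+2$, cut out $\lfloor |T|/(2\mu+2) \rfloor$ successive blocks of $2\mu+2$ intervals. A block is too large to be a clique in the current graph. So we can add a new edge inside each block and label it~$T$. These types therefore have total size at most $(4\mu+4)\mu m$.

Then go through the remaining types. If $T$ is not a clique in the current graph, add one new edge inside it and label it~$T$. Each of these types either adds an edge or is a clique of the final graph. So there are at most $(\mu+4^\mu)m$ of them, and each has size at most $2\mu+1$. Take $C = (4\mu+4)\mu + (2\mu+1)(\mu+4^\mu)$.
\end{proof}

Call a type {\em short\/} if it has fewer than~$2p$ intervals, and {\em long\/} otherwise. Fewer than~$p$ variables can have the same long type, because $p$ variables that are all read in the same $2p$ intervals give a copy of~$\pi$.

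To a partition of the layers we associate a partition of the variables. All variables with the same short type form one class, and each variable of long type forms a class by itself. Thus {\em each type accounts for at most $p$ classes\/}. When intervals are united, equal types stay equal and short types stay short. So the partition of the variables becomes coarser.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
We work in rounds. In each round we pass to a new partition of the layers, and unite classes until we reach the associated partition of the variables. The invariant is that every interval of length at least two has load at most~$6C$.

\paragraph*{Round 0.}
Partition the layers into single layers. For each short type~$T$, unite the variables of this type, using the intervals of~$T$ as the window. These steps have no neighbors.

\paragraph*{Later rounds.}
Suppose that there are $m \ge 2$ intervals. Form $\lfloor m/2 \rfloor \ge m/3$ disjoint pairs of adjacent intervals. By Lemma~\ref{lem:load}, fewer than $m/6$ pairs have total load above~$6C$. Unite the two intervals of every other pair. This leaves at most $5m/6$ intervals. Hence one interval remains after $O(\log L)$ rounds. At that point all variables have the same short type, so they form one class.

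Let $I$ be an interval of the new partition with length at least two. The variables read in~$I$ have at most~$6C$ types with respect to the old partition. This holds by the choice of the pairs if $I$ is newly formed, and by the invariant if it is not. Two things follow. First, the invariant is preserved. Second, $I$ reads variables from at most $6Cp$ of the old classes.

Consider a new class that is not an old class. It has a short type~$T$, and $T$ contains a newly formed interval. So the class consists of at most $6Cp$ old classes. We unite them two at a time, using the intervals of~$T$ as the window. This window has at most $2p-1$ intervals, and it contains every read of the class. Each step has at most
\[
r = 12p^2C = 2^{2^{O(p)}}
\]
neighbors.

\paragraph*{Batches.}
Within a round, we work in phases. In one phase, we pair up the current classes inside each class that is to be formed, and unite all the pairs. Round~0 needs $\lceil \log n \rceil$ phases, and each later round needs at most $\lceil \log 6Cp \rceil$.

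At the start of a phase, draw an arc from a step~$e$ to a step~$e'$ if one of the two classes of~$e'$ is a neighbor of~$e$. Every out-degree is at most~$r$, so the underlying graph can be colored greedily with $2r+1$ colors. Carry out the steps color by color. No step then has a neighbor that was created by a step of the same color. Hence each color is a batch. In total there are $O_p(\log nL)$ batches, and the whole construction takes polynomial time.
\end{proof}

\section{Comparison with Sums of ROABPs}
\label{sec:separation}

We show that Theorem~\ref{thm:whitebox} covers polynomials that are out of reach of~\cite{GKST15}. Let $\Gamma_m$ be the $m \times m$ grid graph, with $n = m^2$ vertices, and let
\[
G_m = \prod_{\{u,v\} \in E(\Gamma_m)} (x_u+x_v).
\]

\begin{theorem}\label{thm:separation}
The polynomial~$G_m$ has an ABP of width one that avoids the decreasing permutation of length~$17$. For every fixed~$c$, a sum of $c$ ROABPs that computes~$G_m$ needs width $2^{\Omega(m^{1/(c+1)})}$.
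\end{theorem}

\begin{proof}
Number the vertices row by row. Use one layer for each edge, and sort the layers by the smaller endpoint. Every read of a variable has one of four roles: the left or right end of a horizontal edge, or the upper or lower end of a vertical edge. The reads of any one role occur in increasing order of the vertices. In a copy of a pattern of length~$17$, two of the variables have the same pair of roles. These two appear in the same order in both halves, so the pattern is not decreasing.

For the lower bound we adapt the argument of~\cite[Section~3]{AFSSV16}. We may assume that $\F$ is infinite. Call $G_m \cdot \prod_v q_v(x_v)$ an {\em $m$-grid polynomial\/} if the $q_v$ are nonzero univariate polynomials.

\begin{claim}\label{cla:peel}
Let $b \ge 25\log_2 (2w)$ be an integer, let $m' > b$, and let $m \ge (2b+7)m'$. If an $m$-grid polynomial~$P$ is a sum of $c \ge 1$ ROABPs of width~$w$, then some $m'$-grid polynomial is a sum of $c-1$ ROABPs of width $w(w+1)$.
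\end{claim}

To prove the claim, consider the prefixes of the variable order of the first ROABP~$A_1$. Let $R$ be any $m' \times m'$ subgrid, and take the shortest prefix that contains a full row or a full column of~$R$. This prefix does not contain all of~$R$. It cuts at least $m'-1 \ge b$ edges of~$R$: if it contains a row, say, then it meets every column and contains at most one of them.

Let $U$ be the shortest prefix that cuts at least $b$ edges of~$\Gamma_m$. It cuts at most $b+3$ edges. So among $2b+7$ disjoint $m' \times m'$ subgrids there is one, say~$R$, that contains no endpoint of a cut edge. Since $R$ is connected, it lies inside~$U$ or is disjoint from~$U$. In the first case the previous paragraph would give a shorter prefix that cuts $b$ edges. Hence $R$ is disjoint from~$U$.

An edge of the grid meets, or is joined by an edge to, at most $24$ other edges. So the cut contains an induced matching with $h \ge b/25$ edges. Set all variables outside this matching to constants that keep~$P$ nonzero. What remains is a product of $h$ bivariate polynomials on disjoint variables, each of rank two across the cut. Therefore the restrictions of~$P$ obtained by fixing~$U$ span a space of dimension at least $2^h \ge w+1$. For~$A_1$, this dimension is at most~$w$, because $U$ is a prefix of its order~\cite{Nis91}.

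It follows that some linear combination of $w+1$ such restrictions is zero for~$A_1$ and nonzero for~$P$. For~$P$, it is the product of those factors of~$P$ that do not involve~$U$ with a nonzero polynomial in the endpoints of the cut edges. Set all remaining variables outside~$R$ to constants that keep it nonzero. The result is an $m'$-grid polynomial. By Lemma~\ref{lem:restrict}, it is a sum of $c-1$ ROABPs of width $w(w+1)$. This proves the claim.

Now let $G_m$ be a sum of $c$ ROABPs of width~$w$, and put $b = \lceil 25 \cdot 2^c \log_2 (2w) \rceil$. Since $2w(w+1) \le (2w)^2$, this value of~$b$ is large enough for $c$ successive applications of the claim. If $m \ge (2b+7)^{c+1}$, these applications would express a nonzero polynomial as an empty sum. Hence $m < (2b+7)^{c+1}$, which is the stated bound.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The main question left open is a polynomial time test for two passes in arbitrary orders. By Corollary~\ref{cor:dichotomy}, every hereditary family that we do not handle contains this case. Our method fails there because a step can have a growing number of neighbors, so that finding a spanning list becomes a symbolic rank problem in many parameters.

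The exponent of our test grows very quickly with the length of the pattern. As in~\cite{GKST15}, the time is also double exponential in the number of summands. We have not improved that dependence.

Our hitting-set needs the layouts, whereas the one in~\cite{GKST15} works for unknown orders. It would be interesting to remove this assumption. Reducing its size to a polynomial would in particular give polynomial size hitting-sets for ROABPs in a known order, which remains open.

\end{document}
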